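\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{sigmodel}[theorem]{Signal Model}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\thetheorem{\arabic{section}.\arabic{theorem}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Span}{span}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Phat}{\hat{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\title{Recursive Robust PCA up to the Breakdown Point, or Which Outlier Patterns Can Be Corrected}
\author{Claude}
\date{Autonomous unpublished manuscript}
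\begin{document}
\maketitle

\begin{abstract}
This work asks which outlier patterns can be corrected in robust principal components analysis (PCA) and in its recursive version. Published guarantees for arbitrary supports tolerate an outlier fraction that vanishes as the rank $r$ grows. We show that, for generic subspaces, the answer does not depend on the rank, even when $r$ is a small constant times the dimension. View the entries as the edges of the complete bipartite graph between pixels and frames. If the clean entries outnumber the outliers by a fixed margin on every cut, the true low-rank matrix is the unique explanation of the data with the fewest outliers. If they fail to outnumber them on some cut, it need not be. In particular, the breakdown point is $1/4$ per row and column. For uniformly random subspaces and any support chosen independently of them, a polynomial-time recursive algorithm attains this limit, starting from a subspace estimate with constant error. It uses windows of $O(r+\log n)$ frames of dimension $n$, needs no bound on the outlier magnitudes or the condition number, and is stable under noise and drift.
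\end{abstract}

\section{Introduction}
Robust PCA is the problem of separating a low-rank matrix from sparse outliers of arbitrary size \cite{clmw,cspw}. In its recursive version, vectors $M_t=L_t+S_t\in\R^n$ arrive over time, $S_t$ is sparse, and $L_t$ lies in a slowly changing $r$-dimensional subspace that has to be tracked. The standard example is a video, with background $L_t$ and foreground $S_t$.

Foreground objects are not scattered at random, and this was a main motivation for the ReProCS algorithm analyzed by Qiu, Vaswani, Lois and Hogben \cite{qvlh}. They observed that it works if the support of $S_t$ moves often enough, and left the required amount of motion unquantified. Their theorem also needs large outliers and, in terms of incoherence, a support size $s$ with $sr=O(n)$. This leaves a basic question: \emph{exactly which support sequences can be tolerated, and can a recursive algorithm tolerate all of them?} We answer it up to an arbitrarily small fixed margin.

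\subsection{Related Work}
For independently placed outliers, Principal Components' Pursuit corrects a constant fraction of the entries \cite{clmw}, and any fraction below one if the signs are also random \cite{ganesh}. For arbitrary supports, the best batch guarantees allow a fraction $O(1/(\mu r))$ per row and column, where $\mu$ is the incoherence \cite{hkz,altproj}. This order cannot be improved under incoherence alone \cite{review}, and these results give no more for random subspaces.

Correctness results for ReProCS were obtained in \cite{lois,dyn,norst}. The strongest, for NORST \cite{norst}, allows a fraction $O(1/(\mu r))$ per frame and $O(1/f^2)$ per row, where $f$ is the condition number of the covariance of $L_t$. It needs a lower bound on the outlier magnitudes, and $O(f^2r\log n\log(1/\zeta))$ frames to reach accuracy $\zeta$.

Two special cases are better understood. If the subspace is known, the problem is decoding by $\ell_1$ minimization \cite{ct,dmt}. If $r=1$, it is a group synchronization problem, an area in which the threshold $1/4$ is familiar; see, e.g., \cite{maunu}. For $r=1$ one can compare two rows directly. For large $r$, a linear relation involves $r+1$ rows, and typically no frame is clean on all of them.

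\subsection{Our Contributions}
We show that one rank-independent condition on cuts governs the problem for all $r$ up to a constant times the dimension.
\begin{enumerate}
\item Under this condition, a recursive polynomial-time algorithm recovers $L_t$, $S_t$ and the subspace, with outlier values that may be chosen adversarially (Theorem \ref{thm1}, Corollary \ref{track}). The proof does not rely on support recovery. Obtaining error bounds without it was posed as an open question in \cite{qvlh}.
\item Under the same condition, the decomposition is globally identifiable, without a subspace estimate and even if the support depends on the low-rank matrix (Theorem \ref{thm2}).
\item The condition is sharp (Proposition \ref{converse}). It gives the thresholds $1/4$ for arbitrary supports, $1-1/\sqrt2$ for an object sweeping across the image, and $1/2$ for random supports.
\end{enumerate}

The main step transfers an elementary inequality for scalars to the whole tangent space of the rank-$r$ matrices. It follows the plan of subsampling theorems for dense constraint problems \cite{ggr,avkk,bhhs}. Our variables are $r$-dimensional, and a direct union bound would need $r^2$ samples. We reach $O(r)$ by a uniform law of large numbers (Lemma \ref{ulln}), proved by applying Talagrand's transport inequality \cite{tal} one spectral scale at a time. The algorithm is a prox-linear method, a class studied for low-rank recovery in \cite{comp}. The identifiability proof uses the link between matrix completion and rigidity \cite{sc}, and adapts arguments of Connelly \cite{con} and Tanigawa \cite{tan}.

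\subsection{Paper Organization}
Sec.~\ref{bg} collects notation and tools, and Sec.~\ref{model} gives the model. The algorithm and its guarantee are in Sec.~\ref{algo}, with the proof in Secs.~\ref{defs} and \ref{pf1}. Identifiability is treated in Secs.~\ref{ident} and \ref{pf2}. We conclude in Sec.~\ref{conc}.

\section{Notation and Background}\label{bg}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $\avg$ for the average over the indicated indices (over all entries if none is indicated). For a matrix $X$, $X'$ is its transpose, $X^\dagger$ its pseudo-inverse, $X_t$ its $t$th column, and $X_\cI$ its submatrix with \emph{rows} in $\cI$. The Euclidean and spectral norms are $\|\cdot\|_2$. For an $n\times\alpha$ matrix, let
\[
\|X\|_\av:=\sqrt n\,\avg|X_{it}|\ \le\ \avg_t\|X_t\|_2 .
\]
A basis matrix has orthonormal columns. For two $n\times r$ basis matrices, $\SE(\Phat,P):=\|(I-\Phat\Phat')P\|_2$. This is a metric on subspaces, and $\|PR-\Phat\|_2\le\sqrt2\,\SE(\Phat,P)$ for some orthogonal $R$. A Gaussian matrix or vector has i.i.d.\ $N(0,1)$ entries. The letters $C,c$ denote positive constants that may change from line to line. They are numerical unless a subscript shows a dependence.

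\subsection{Results on Gaussian matrices}
The first fact follows from Gaussian concentration and standard net arguments \cite{vers}.
\begin{fact}\label{gauss}
There is a numerical $\eta\in(0,0.1)$ with the following property. Let $U$ be an $n\times r$ Gaussian matrix with rows $u_i'$, fix $w\in[-2,2]^n$ and $\delta>0$, and let $n\ge C_\delta r$. With probability at least $1-e^{-c_\delta n}$,
\begin{enumerate}
\item for every unit vector $a$, each of $\avg_i(u_i'a)^2-1$, $\avg_iw_iu_i'a$ and $\avg_iw_i(|u_i'a|-\sqrt{2/\pi})$ has magnitude at most $\delta$;
\item $\|U_\cI\|_2\le0.03\sqrt n$ whenever $|\cI|\le\eta n$.
\end{enumerate}
\end{fact}

Talagrand's inequality \cite{tal} states that the squared quadratic Wasserstein distance from any law to the Gaussian law is at most twice their relative entropy. Applying it to the law with density proportional to $e^{-F}$ with respect to the Gaussian gives the following dual form (cf.\ \cite{bg}).
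\begin{fact}\label{transport}
If $g$ is a Gaussian vector and $F$ is Lipschitz, then
$\log\E\,e^{-F(g)}\le-\E\inf_w\big[F(w)+\tfrac12\|w-g\|_2^2\big]$.
\end{fact}

\subsection{Cuts}
For $\cI\subseteq[n]$ and $\cJ\subseteq[\alpha]$, the \emph{cut} $\cC(\cI,\cJ)$ is the set $(\cI\times\cJ^c)\cup(\cI^c\times\cJ)$. A single row and a single column are cuts. For an $n\times\alpha$ matrix $W$, let $W(\cC)$ be the sum of its entries in $\cC$, and let $\mathrm{mc}(W):=\min_\cC W(\cC)/(n\alpha)$. The empty cut is allowed, so $\mathrm{mc}(W)\le0$. The next lemma is a version of a result of \cite{ggr,avkk}. A proof is in the Appendix.
\begin{lem}\label{sample}
Let $W$ have entries in $[-2,2]$, and let $\tilde W$ be its restriction to a uniformly random set of $m$ columns, or of $m$ rows. Then $\E\,\mathrm{mc}(\tilde W)\ge\mathrm{mc}(W)-Cm^{-1/4}$.
\end{lem}

\section{Problem Definition and Model Assumptions}\label{model}
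\subsection{Problem Definition}
Time is divided into windows of $\alpha$ frames. In each window we observe some or all entries of the $n\times\alpha$ matrix
\[
M=L+S+N,
\]
where $S$ contains the outliers and $N$ is arbitrary noise. Let $P$ be a basis matrix for the column space of $L$. Given an estimate $\Phat$ from the previous window, the goal is to estimate $L$, $S$ and $\Span(P)$. We add the window index $j$ only when it is needed.

\begin{sigmodel}\label{Lmodel}
$L$ has rank $r$. Its column space and row space are independent and uniformly distributed. Its singular values are arbitrary, and so is the dependence between different windows.
\end{sigmodel}
For example, $L_t=Pa_t$ with $P$ an orthonormalized Gaussian matrix and the $a_t$ i.i.d.\ $N(0,\Lambda)$, for any $\Lambda\succ0$. If the basis $P_{(t)}$ drifts within a window, then $(P_{(t)}-P)a_t$ is included in $N_t$. Define
\[
\gamma:=\avg_t\|L_t\|_2,\qquad \sigma:=\sigma_r(L)/\sqrt\alpha,\qquad \nu:=\avg_t\|N_t\|_2 .
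\]

\begin{definition}[outlier pattern]
A pattern gives each entry one of three types, recorded in a matrix $W$.
\begin{enumerate}
\item \emph{Clean} ($W_{it}=1$): the entry is observed and $S_{it}=0$.
\item \emph{Oblivious} ($W_{it}=0$): the entry is missing, or $S_{it}$ has a prescribed sign $\xi_{it}$ and any magnitude.
\item \emph{Adaptive} ($W_{it}=-1$): $S_{it}$ is arbitrary and may depend on $L$.
\end{enumerate}
We set $\xi_{it}=0$ where no sign is prescribed.
\end{definition}
The algorithm knows only which entries are missing. A matrix $S$ that is independent of $L$ is oblivious. An occlusion is adaptive, because there $S_{it}$ equals the foreground minus $L_{it}$.

\subsection{The cut condition}
\begin{definition}
A matrix $W$ has \emph{margin} $\eps$ if $W(\cC)\ge\eps|\cC|$ for every cut $\cC$.
\end{definition}
The following examples are proved in the Appendix.
\begin{lem}\label{examples}\
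\begin{enumerate}
\item Let $\rho_1$ and $\rho_2$ bound the row and column averages of $(1-W)/2$, and let $h=(1-\eps)/2\ge\max(\rho_1,\rho_2)$. If $\sqrt{h-\rho_1}+\sqrt{h-\rho_2}\ge\sqrt{2h}$, then $W$ has margin $\eps$. In particular, a fraction at most $\rho$ of outliers in every row and column gives margin $1-4\rho$, and margin $1-2\rho$ if they are oblivious.
\item If entries are adaptive independently with probability $\rho$ and clean otherwise, and $\log(n\alpha)=o(\min(n,\alpha))$, then $W$ has margin $1-2\rho-o(1)$ with probability $1-o(1)$.
\item Let an object of relative size $\rho$ sweep once around the image, so that $(i,t)$ is an outlier when $i/n$ and $t/\alpha$ are within $\rho/2$ on the circle $\R/\mathbb Z$. Let $n,\alpha\to\infty$. With adaptive outliers, $W$ has a fixed positive margin if and only if $\rho<1-1/\sqrt2$. With oblivious outliers, it has one for every $\rho<1$.
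\end{enumerate}
\end{lem}

\section{The Recursive Algorithm and its Performance Guarantees}\label{algo}
\subsection{Performance Guarantees}
\begin{theorem}\label{thm1}
There is a numerical $c_0>0$ such that the following holds for every $\eps\in(0,1]$. Run Algorithm \ref{alg} on one window with $\theta=c_0\eps$. Assume that
\begin{enumerate}
\item $L$ satisfies Signal Model \ref{Lmodel};
\item the pattern is fixed, or independent of the subspaces of $L$, and $W$ has margin $\eps$;
\item $\min(n,\alpha)\ge C_\eps\,(r+\log(n\alpha))$.
\end{enumerate}
Then, with probability at least $1-e^{-c_\eps\min(n,\alpha)}$, for all $S$ consistent with the pattern, all $N$, all $K\ge1$ and all $\Phat$ with $\SE(\Phat,P)\le\theta$,
\begin{equation}\label{main}
\|\hat L-L\|_\av\le C\Big(2^{-K}\gamma+\frac\nu\eps\Big),\qquad
\SE(\Phat_{\mathrm{new}},P)\le\frac{C}{\eps\sigma}\Big(2^{-K}\gamma+\frac\nu\eps\Big).
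\end{equation}
\end{theorem}
On the observed entries $\hat S-S=L-\hat L+N$, so $\hat S$ obeys the first bound as well. If $N=0$, all errors decay geometrically to zero within one window.

\begin{corollary}[tracking]\label{track}
Let each of the windows $j=1,\dots,J$ satisfy the assumptions of Theorem \ref{thm1}. Suppose that $\SE(\Phat_0,P_0)\le\theta/2$ and that, for all $j$,
\[
\SE(P_{j-1},P_j)\le\theta/2,\qquad \nu_j\le c\,\eps^3\sigma_j,\qquad 2^{-K}\gamma_j\le c\,\eps^2\sigma_j .
\]
Then \eqref{main} holds in every window with probability at least $1-Je^{-c_\eps\min(n,\alpha)}$.
\end{corollary}
\begin{proof}
The event in Theorem \ref{thm1} is uniform over $\Phat$, so a union bound applies. If $\SE(\Phat_{j-1},P_{j-1})\le\theta/2$, then $\SE(\Phat_{j-1},P_j)\le\theta$, and \eqref{main} gives $\SE(\Phat_j,P_j)\le\theta/2$.
\end{proof}

For the converse, let $N=0$ and let all oblivious entries be missing.
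\begin{prop}\label{converse}
Let $W$ be a pattern, let $\cC$ be a nonempty cut, and let $\tilde W$ be obtained by negating $W$ on $\cC$.
\begin{enumerate}
\item If $W(\cC)\le0$ and $L$ has no zero entry, then for a suitable $S$ there is a rank-$r$ matrix $\tilde L\ne L$ that disagrees with $M$ in no more entries than $L$ does. It can be taken arbitrarily close to $L$.
\item Let $L=UV'$ with independent Gaussian factors, and let $\theta>0$. Say that an algorithm succeeds if it returns $L$ for all consistent $S$ and all $\Phat$ with $\SE(\Phat,P)\le\theta$. No algorithm succeeds with probability above $1/2$ under both $W$ and $\tilde W$.
\item If $4$ divides $n$ and $\alpha$, then $W$ and $\tilde W$ can both be chosen fully observed, with a fraction $1/4$ of outliers in every row and column.
\end{enumerate}
\end{prop}
The proof is in the Appendix. Negating cuts divides the patterns into equivalence classes, and an algorithm can correct at most one pattern in each class. A pattern has the fewest outliers in its class exactly when it has margin $0$. Theorem \ref{thm1} corrects it whenever it has margin $\eps$.

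\subsection{The algorithm}
\begin{algorithm}[h]
\caption{One window of recursive linearized $\ell_1$ fitting}\label{alg}
\emph{Parameters:} $\theta$, $K$. \emph{Input:} $M$, $\Phat$. All sums are over observed entries.
\begin{enumerate}
\item Set $A^0=0\in\R^{r\times\alpha}$. For $k=0,\dots,K-1$, let $(A^{k+1},B^{k+1})$ solve
\[
\min_{A\in\R^{r\times\alpha},\,B\in\R^{n\times r}}\ \sum_{i,t}\big|(M-\Phat A-BA^k)_{it}\big|\quad\text{subject to}\quad\|B\|_2\le2\theta .
\]
\item Output $\hat L=\Phat A^K+B^KA^{K-1}$ and $\hat S=M-\hat L$.
\item For each row $i$, let $\tilde p_i$ minimize $\sum_t|M_{it}-p'A^K_t|$. Let $\tilde P$ have rows $\tilde p_i'$. Pass to the next window an $n\times r$ basis matrix $\Phat_{\mathrm{new}}$ whose span contains $\Span(\tilde P)$.
\end{enumerate}
\end{algorithm}
The iteration with $k=0$ decodes each frame separately. It is the noiseless form of the projected sparse recovery step of ReProCS. The later iterations fit the coefficients $A$ and the subspace correction $B$ \emph{jointly}. Each is a semidefinite program of polynomial size. Solving it approximately has the same effect on the proof as a slightly larger $\nu$.

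\subsection{Discussion}
\emph{How much must the support move?} In the experiments of \cite{qvlh}, an object of $s$ pixels advances by one pixel every $d$ frames, so it covers a pixel for $sd$ frames. Suppose $s/n\to0$ and the object does not wrap around within a window. By Lemma \ref{examples}, item 1, the margin is positive once $\alpha/(sd)$ exceeds $2$ by a fixed amount for adaptive outliers, or exceeds $1$ for oblivious ones. The cut consisting of one row shows that neither constant can be lowered.

\emph{Comparison with NORST.} The outlier fraction per frame rises from $O(1/r)$ to a sharp constant, no lower bound on the outliers is needed, and the window length does not depend on $f$ or on the accuracy. In exchange, we assume random subspaces and solve slower convex programs. As in \cite{norst}, the subspace changes by rotation. The orthogonal new directions of \cite{qvlh} are not covered.

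\emph{Why an initial estimate is used.} Let $x\in\R^{n+\alpha}$ be Bernoulli--Gaussian with density $0.1$, and let $G=[x\ G_0]O$, where $G_0$ is Gaussian with $r$ columns and $O$ is an unknown rotation. Mao and Wein \cite{mw} conjecture that $x$ cannot be found from $G$ in polynomial time when $r\gg\sqrt{n+\alpha}$. Split $G$ into its first $n$ and last $\alpha$ rows, $G_1$ and $G_2$. Then $G_1G_2'=UV'+x_1x_2'$ with $U,V$ Gaussian and independent of $x$. With high probability this is an instance of our model with margin $1/2$. Separating it reveals $x_1$ up to scale, hence the vector $w$ with $G_1w=x_1$, and hence $x=Gw$. Under the conjecture, therefore, no polynomial-time algorithm without a subspace estimate can match Theorem \ref{thm1} in this range of $r$.

\section{Definitions needed for proving Theorem \ref{thm1}}\label{defs}
Under Signal Model \ref{Lmodel}, we may take the column and row spaces of $L$ to be spanned by independent Gaussian matrices $U\in\R^{n\times r}$ and $V\in\R^{\alpha\times r}$, with rows $u_i'$ and $v_t'$. We condition on the pattern throughout.

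\begin{definition}
For any $U,V$ of these sizes, $\cT(U,V)$ is the space of matrices of the form $\Delta_{it}=u_i'a_t+b_i'v_t$ with $a_t,b_i\in\R^r$. The \emph{size} of this representation is $\avg_t\|a_t\|_2+\avg_i\|b_i\|_2$.
\end{definition}
Replacing $(a_t,b_i)$ by $(a_t+Gv_t,\,b_i-G'u_i)$ leaves $\Delta$ unchanged for any $r\times r$ matrix $G$. If $U_\cI$ has rank $r$, we can thus arrange that $\sum_{i\in\cI}u_ib_i'=0$. We call this representation \emph{normalized on $\cI$}. It satisfies $[a_1\cdots a_\alpha]=U_\cI^\dagger\Delta_\cI$.

\begin{definition}
An $n\times r$ matrix $U$ is \emph{dense} if $\|U\|_2\le\sqrt{2n}$, if $\avg_i|u_i'a|\ge0.7\|a\|_2$ for all $a$, and if $\|U_\cI\|_2\le\kappa\sqrt n$ whenever $|\cI|\le\eta n$. Here $\kappa:=0.05$ and $\eta$ is as in Fact \ref{gauss}.
\end{definition}
If $U$ is dense and $|\cI|\ge(1-\eta)n$, then the Cauchy--Schwarz inequality gives
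\begin{equation}\label{sub}
\frac1n\sum_{i\in\cI}|u_i'a|\ge\frac23\|a\|_2,\qquad \frac1n\sum_{i\in\cI}(u_i'a)^2\ge\frac49\|a\|_2^2 .
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{pf1}
\subsection{Two Main Lemmas and Proof of Theorem \ref{thm1}}
The first lemma says that the $\ell_1$ norm of a tangent matrix controls a representation of it. The second says that an inequality valid for cuts is almost valid on the whole tangent space.

\begin{lem}[conditioning]\label{cond}
Let $U,V$ be dense and $\Delta\in\cT(U,V)$. There is a set $\cI$ of at least $(1-\eta)n$ rows such that the representation normalized on $\cI$ has size at most $C\avg|\Delta_{it}|$.
\end{lem}

\begin{lem}[cut inequality]\label{cut}
Fix $\delta>0$ and a matrix $W$ with entries in $[-2,2]$ and margin $0$. Let $U,V$ be independent Gaussian matrices with $\min(n,\alpha)\ge C_\delta(r+\log(n\alpha))$. With probability at least $1-e^{-c_\delta\min(n,\alpha)}$, for all $(a_t)$ and $(b_i)$,
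\[
\avg W_{it}\,|u_i'a_t+b_i'v_t|\ \ge\ -\delta\,\big(\avg_t\|a_t\|_2+\avg_i\|b_i\|_2\big).
\]
\end{lem}

\begin{corollary}\label{sharp}
Under the assumptions of Theorem \ref{thm1}, and with the probability stated there, $V$ is dense and the following holds for all $\Phat$ with $\SE(\Phat,P)\le\theta$. The matrix $\sqrt n\Phat$ is dense, and
\begin{equation}\label{nsp}
\avg\big(W_{it}|\Delta_{it}|-\xi_{it}\Delta_{it}\big)\ge\frac\eps2\avg|\Delta_{it}|\qquad\text{for all }\Delta\in\cT(\Phat,V).
\end{equation}
\end{corollary}
\begin{proof}
Take $c_0\le0.01$. By Fact \ref{gauss}, $\|\sqrt n\Phat R-U\|_2\le0.02\sqrt n$ for some orthogonal $R$, and the denseness claims follow. Let $e=\avg|\Delta_{it}|$. By Lemma \ref{cond}, $\Delta$ has a representation of size at most $Ce$ with respect to $(\sqrt n\Phat,V)$. Replace each vector $\sqrt n\Phat a_t$ by its projection onto $\Span(U)$. This gives $\tilde\Delta\in\cT(U,V)$ with a representation of size at most $Ce$, and $\avg|\Delta_{it}-\tilde\Delta_{it}|\le C\theta e$.

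Lemma \ref{cut}, applied to the matrix $(W_{it}-\eps)$, gives $\avg W_{it}|\tilde\Delta_{it}|\ge\eps\avg|\tilde\Delta_{it}|-C\delta e$. Fact \ref{gauss}, applied with $w$ equal to each column and each row of $\xi$, gives $|\avg\xi_{it}\tilde\Delta_{it}|\le C\delta e$. The left side of \eqref{nsp} is thus at least $(\eps-C\delta-C\theta)e$. Choose $\delta=\theta$ and $c_0$ small.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Work on the event of Corollary \ref{sharp}. Let $F(Y)$ be the sum of $|(L+S-Y)_{it}|$ over the observed entries, divided by $\alpha\sqrt n$. Then $F$ is $1$-Lipschitz for $\|\cdot\|_\av$, and it differs by at most $\nu$ from the objective of step 1 with the same scaling. Considering the three types of entries separately and using \eqref{nsp},
\begin{equation}\label{growth}
F(L+\Delta)-F(L)\ge\tfrac\eps2\|\Delta\|_\av\qquad\text{for all }\Delta\in\cT(\Phat,V).
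\end{equation}

Call a factorization $L=P_*A_*$ \emph{admissible} if $P_*\in\R^{n\times r}$ and $\|P_*-\Phat\|_2\le1/2$. Let $d_k$ be the minimum of $\avg_t\|(A^k-A_*)_t\|_2$ over admissible factorizations. Taking $P_*=PR$ shows that $d_0\le\gamma$.

\emph{One iteration.} Fix a factorization attaining $d_k$. Let $\Phi=I-\Phat\Phat'$ and $B=B^{k+1}$. Since $\Span(P_*)=\Span(P)$, we have $\|\Phi P_*\|_2\le2\theta$. So $(\Phat'L,\Phi P_*)$ is feasible in step 1, and its fit is $L+\Phi P_*(A^k-A_*)$. The fit of the minimizer is
\[
L+\Delta+B(A^k-A_*),\qquad\text{where }\Delta:=\Phat A^{k+1}+(B-P_*)A_* .
\]
The rows of $A_*$ lie in $\Span(V)$, so $\Delta\in\cT(\Phat,V)$. Both terms containing $A^k-A_*$ have $\|\cdot\|_\av$ at most $2\theta d_k$. Comparing the two fits and using \eqref{growth},
\begin{equation}\label{step}
\tfrac\eps2\|\Delta\|_\av\le4\theta d_k+2\nu .
\end{equation}
Apply Lemma \ref{cond} to $\Delta$ and $(\sqrt n\Phat,V)$. With $G:=\Phat_\cI^\dagger(P_*-B)_\cI$ we have $\Phat_\cI^\dagger\Delta_\cI=A^{k+1}-GA_*$, and so
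\[
\avg_t\|(A^{k+1}-GA_*)_t\|_2\le C\|\Delta\|_\av .
\]
We check that $L=(P_*G^{-1})(GA_*)$ is admissible. Let $G_0=\Phat'P_*$, so that $\|G_0-I\|_2\le1/2$ and $G-G_0=\Phat_\cI^\dagger(\Phi P_*-B)_\cI$. By \eqref{sub}, $\|\Phat_\cI^\dagger\|_2\le3/2$. Hence $\|G-G_0\|_2\le6\theta$ and $\|G^{-1}\|_2\le3$. It follows that
\[
\|P_*G^{-1}-\Phat\|_2=\|(\Phat(G_0-G)+\Phi P_*)G^{-1}\|_2\le24\theta\le1/2 .
\]
Thus $d_{k+1}\le C\|\Delta\|_\av\le d_k/2+C\nu/\eps$ for small $c_0$, and $d_k\le2^{-k}\gamma+C\nu/\eps$ for all $k$. Together with \eqref{step} for $k=K-1$, this proves the first bound in \eqref{main}.

\emph{The subspace update.} Fix a factorization attaining $d_K$. Let $p_i'$ be the rows of $P_*$, and put $h_i=\tilde p_i-p_i$ and $E=A^K-A_*$. Apply \eqref{growth} to the matrix whose only nonzero row is the $i$th, equal to $h_i'A_*$. Comparing $\tilde p_i$ with $p_i$ in step 3 gives
\[
\tfrac\eps2\avg_t|(h_i'A_*)_t|\le\|h_i\|_2\,d_K+2\avg_t\big(|p_i'E_t|+|N_{it}|\big).
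\]
Since $V$ is dense and $\sigma_r(A_*)\ge\frac23\sigma_r(L)$, the left side is at least $c\eps\sigma\|h_i\|_2$. We may assume $d_K\le c\eps\sigma/2$, since otherwise the second bound in \eqref{main} exceeds one for a suitable $C$. Then $\|h_i\|_2\le C(\eps\sigma)^{-1}\avg_t(|p_i'E_t|+|N_{it}|)$. Taking the $\ell_2$ norm over $i$ and using Minkowski's inequality,
\[
\|\tilde P-P_*\|_F\le\frac{C}{\eps\sigma}\avg_t\big(\|P_*E_t\|_2+\|N_t\|_2\big)\le\frac{C(d_K+\nu)}{\eps\sigma}.
\]
Finally, $\SE(\Phat_{\mathrm{new}},P)\le2\|\tilde P-P_*\|_2$ because $\sigma_r(P_*)\ge1/2$.
\end{proof}

\subsection{Proof of Lemma \ref{cond}}
\begin{proof}
Let $e=\avg|\Delta_{it}|$. Let $\cI$ and $\cJ$ be the rows and the columns on which the average of $|\Delta_{it}|$ is at most $e/\eta$. Each omits at most a fraction $\eta$. Take the representation normalized on $\cI$, and put
\[
m^2:=\frac1\alpha\sum_{t\in\cJ}\|a_t\|_2^2+\frac1n\sum_{i\in\cI}\|b_i\|_2^2,\qquad \beta_t^2:=\frac1n\sum_{i\in\cI}(b_i'v_t)^2 .
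\]
The two terms of $\Delta$ are orthogonal on $\cI\times\cJ$. So \eqref{sub} gives
\begin{equation}\label{two}
\frac49m^2\le\frac1{n\alpha}\sum_{\cI\times\cJ}\Delta_{it}^2,\qquad\qquad
\|a_t\|_2\le\frac32\big(\avg_i|\Delta_{it}|+\beta_t\big)\quad\text{for all }t .
\end{equation}
Since $V$ is dense, $\avg_t\beta_t^2\le2m^2$, and the sum of $\beta_t^2/\alpha$ over any set of at most $\eta\alpha$ columns is at most $\kappa^2m^2$.

Let $\mathcal E$ be the set of entries in $\cI\times\cJ$ with $|\Delta_{it}|>e/\eta^2$. Then $|\mathcal E|\le\eta^2n\alpha$, so at most $\eta\alpha$ columns contain more than $\eta n$ entries of $\mathcal E$. On these columns use $\|U\|_2^2\le2n$ and the second bound in \eqref{two}. On the others use the last denseness property of $U$. This yields
\[
\frac1{n\alpha}\sum_{\mathcal E}(u_i'a_t)^2\le9\Big(\frac{e^2}\eta+\kappa^2m^2\Big)+\kappa^2m^2 .
\]
The symmetric argument gives the same bound for $b_i'v_t$. On the rest of $\cI\times\cJ$ we have $\Delta_{it}^2\le|\Delta_{it}|e/\eta^2$. Hence
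\[
\tfrac49m^2\le40\kappa^2m^2+36e^2/\eta+e^2/\eta^2 .
\]
As $40\kappa^2=0.1$, we get $m\le Ce$. Averaging the second bound in \eqref{two} over all $t$ gives $\avg_t\|a_t\|_2\le Ce$. The bound for the $b_i$ is symmetric.
\end{proof}

\subsection{Proof of Lemma \ref{cut}}
If all the $u_i$ were equal, and all the $v_t$ too, the expression $|u_i'a_t+b_i'v_t|$ would have the form $|x_t+y_i|$, which is a nonnegative combination of cuts. The next lemma lets us make this replacement. It is proved in Sec.~\ref{pfulln}.

\begin{lem}[uniform law]\label{ulln}
Let $f_1,\dots,f_n:\R^m\to\R$ be $1$-Lipschitz, and let $g,u_1,\dots,u_n\in\R^r$ be independent Gaussian vectors. If $\delta\le1/6$ and $n\ge C_\delta(r+m)$, then
\[
\E\sup_{A\in\R^{m\times r},\ \|A\|_F\le1}\ \avg_i\big[\E_gf_i(Ag)-f_i(Au_i)\big]\le C\delta .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{cut}]
\emph{Bounded coefficients.} Let $Z$ be the infimum of $\avg W_{it}|u_i'a_t+b_i'v_t|$ over all $\|a_t\|_2,\|b_i\|_2\le1$. Fix $\delta_1\le1/6$. We show that $\E Z\ge-C\delta_1$. Let $R=1/\delta_1$, $m_2=\lceil\delta_1^{-8}\rceil$ and $m_1=\lceil C_{\delta_1}(r+m_2)\rceil$. Let $\cJ$ be a random set of $m_1$ columns and $\cI$ a random set of $m_2$ rows, independent of everything else.

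An average over all columns is the expectation of the average over $\cJ$. Moving the infimum inside this expectation, and optimizing each $b_i$ separately, gives
\[
Z\ge\E_\cJ\inf_{\|A\|_F\le1}\avg_if_i(Au_i),\qquad
f_i(x):=\inf_{\|b\|_2\le1}\avg_{t\in\cJ}W_{it}\,|\sqrt{m_1}\,x_t+b'v_t| .
\]
Here $A$ stands for the matrix with rows $a_t'/\sqrt{m_1}$. Given $V$ and $\cJ$, the $f_i$ are fixed $2$-Lipschitz functions. By Lemma \ref{ulln}, replacing $f_i(Au_i)$ by $\E_gf_i(Ag)$ changes the bound by at most $C\delta_1$ in expectation. The numbers $\sqrt{m_1}(Ag)_t$ are now the same for all rows, and their mean square is at most one in expectation. Clipping them to $[-R,R]$ costs at most $2/R$. Therefore
\[
\E Z\ge\E Z_1-C\delta_1,\qquad Z_1:=\inf_{|x_t|\le R,\ \|b_i\|_2\le1}\ \avg_{i\in[n],\,t\in\cJ}W_{it}\,|x_t+b_i'v_t| .
\]
Repeat this step with rows and columns exchanged. Restrict to the rows in $\cI$, and apply Lemma \ref{ulln} to the vectors $(v_t)_{t\in\cJ}$ and the functions $y\mapsto\inf_{|x|\le R}\avg_{i\in\cI}W_{it}|x+\sqrt{m_2}\,y_i|$. This gives
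\[
\E Z_1\ge\E Z_2-C\delta_1,\qquad Z_2:=\inf_{|x_t|,|y_i|\le R}\ \avg_{i\in\cI,\,t\in\cJ}W_{it}\,|x_t+y_i| .
\]
Now $|x_t+y_i|$ is the integral over $z\in[-R,R]$ of the indicator of the cut $\cC(\{i:-y_i>z\},\{t:x_t>z\})$. So $Z_2\ge2R\,\mathrm{mc}(\tilde W)$, where $\tilde W$ is the restriction of $W$ to $\cI\times\cJ$. Since $\mathrm{mc}(W)=0$, two applications of Lemma \ref{sample} give $\E Z_2\ge-CRm_2^{-1/4}\ge-C\delta_1$.

As a function of $(U,V)$, $Z$ is $C/\sqrt{\min(n,\alpha)}$-Lipschitz in the Frobenius norm. By Gaussian concentration, $Z\ge-C\delta_1$ with the required probability.

\emph{General coefficients.} Scale the size to one. Call column $t$ heavy if $\|a_t\|_2>H$ and row $i$ heavy if $\|b_i\|_2>H$, where $H=\delta^{-2}$. Write the tangent matrix as $\Delta=\Delta^0+X+Y$. Here $X$ collects the terms $u_i'a_t$ of the heavy columns, and $Y$ collects the terms $b_i'v_t$ of the heavy rows. Entrywise,
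\[
\big||\Delta|-|\Delta^0|-|X|-|Y|\big|\le2|b_i'v_t|\,\mathbf 1\{t\text{ heavy}\}+2|u_i'a_t|\,\mathbf 1\{i\text{ heavy}\}.
\]
At most a fraction $1/H$ of the rows, and of the columns, are heavy. By Cauchy--Schwarz and Fact \ref{gauss}, the right side has average at most $C/\sqrt H$.

The first part gives $\avg W_{it}|\Delta^0_{it}|\ge-CH\delta_1$. Each column of $W$ has a nonnegative sum. So Fact \ref{gauss} and a union bound give $\avg_iW_{it}|u_i'a|\ge-\delta\|a\|_2$ for all $t$ and $a$, and hence $\avg W_{it}|X_{it}|\ge-\delta$. The same holds for $Y$. With $\delta_1=\delta^3$, the total is at least $-C\delta$. Rescaling $\delta$ finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{ulln}}\label{pfulln}
\begin{proof}
By padding with extra coordinates, assume $r=m=:d$.

\emph{Discretization.} For each subspace of $\R^d$, fix a $\delta$-net of its unit sphere with at most $(3/\delta)^d$ points. Given $A$, set $R_1=A$. For $k=1,\dots,d$, let $s_k=\|R_k\|_2$. Choose $h_k$ and $e_k$ within $\delta$ of a top pair of left and right singular vectors of $R_k$, from the nets of $\{h_1,\dots,h_{k-1}\}^\perp$ and $\{e_1,\dots,e_{k-1}\}^\perp$. Put $R_{k+1}=(I-h_kh_k')R_k(I-e_ke_k')$. The $s_k$ are nonincreasing, and
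\[
R_k-R_{k+1}-s_kh_ke_k'=h_k(R_k'h_k-s_ke_k)'+(I-h_kh_k')(R_ke_k-s_kh_k)e_k'
\]
has Frobenius norm at most $3\delta s_k$. In the orthonormal bases $(h_k)$ and $(e_k)$, this matrix and $R_k-R_{k+1}$ are supported on the positions whose smaller index is $k$. These supports are disjoint for different $k$. Hence $\sum s_k^2\le(1-3\delta)^{-2}\le4$ and $\|A-\sum s_kh_ke_k'\|_F\le6\delta$.

Round each $s_k$ down to a multiple of $\delta/\sqrt d$. The total error is at most $7\delta$, and it changes the quantity in the lemma by at most $7\delta(1+\|U\|_2/\sqrt n)$, whose mean is at most $C\delta$. So we may assume that $A=\sum s_kh_ke_k'$, where each triple $(s_k,h_k,e_k)$ has at most $e^{C_\delta d}$ possible values given the earlier ones.

\emph{Scales.} For $l\ge1$, let $A_l$ be the sum of the terms with $2^{l-1}\le k<2^l$, and let $\tau_l=\|A_l\|_2$. Define $A_{<l}$, $A_{\le l}$ and $A_{>l}$ as the corresponding sums of blocks. Monotonicity gives
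\begin{equation}\label{scales}
\sum_l2^l\tau_l^2\le4\sum_ks_k^2\le16 .
\end{equation}
Let $\mathcal H_l=\Span\{h_k:k<2^l\}$ for $l\ge0$, and define the $1$-Lipschitz functions
\[
f_i^l(x):=\inf_{z\perp\mathcal H_l}\Big[f_i(x+z)+\frac{\|z\|_2^2}{2\delta}\Big].
\]
Then $f_i^0\ge f_i-\delta/2$, and $f_i^l=f_i$ for the last $l$. By orthogonality, $f_i^{l-1}(x)$ is the infimum of $f_i^l(x+z)+\|z\|_2^2/(2\delta)$ over $z\in\mathcal H_l\cap\mathcal H_{l-1}^\perp$. For $y\in\R^d$ put
\[
D_l(y):=\avg_i\big[\E_gf_i^{l-1}(A_{<l}u_i+A_lg+y)-f_i^l(A_{\le l}u_i+y)\big].
\]
This depends on $A$ only through its triples with $k<2^l$. The vectors $A_lg$ and $A_{>l}g$ are independent, so the following sum telescopes, and
\begin{equation}\label{tele}
\avg_i\big[\E_gf_i(Ag)-f_i(Au_i)\big]\le\frac\delta2+\sum_l\E_gD_l(A_{>l}g).
\end{equation}

\emph{One scale.} Fix $y$ and the triples with $k<2^l$. If $\tau_l=0$, then $D_l(y)\le0$. Otherwise, condition on the vectors $A_{<l}u_i$, which are independent of the vectors $A_lu_i$. Let $F_i(w)=\delta\tau_l^{-2}f_i^l(A_{<l}u_i+A_lw+y)$. Since $A_l(w-g)$ lies in $\mathcal H_l\cap\mathcal H_{l-1}^\perp$ and has norm at most $\tau_l\|w-g\|_2$,
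\[
\inf_w\big[F_i(w)+\tfrac12\|w-g\|_2^2\big]\ge\delta\tau_l^{-2}f_i^{l-1}(A_{<l}u_i+A_lg+y).
\]
Fact \ref{transport} and independence over $i$ now give $\E\exp(\delta nD_l(y)/\tau_l^2)\le1$.

\emph{Union bound.} Take a $\delta2^{-l}$-net of the ball $\|y\|_2\le2^l/\delta$. The number of choices of a net point and of the triples with $k<2^l$ is at most $\exp(C_\delta2^ld)$. Also, $D_l$ is $2$-Lipschitz in $y$. Hence, with probability at least $1-e^{-x}$, for all $l$, all discretized $A$ and all $y$,
\[
D_l(y)\le\frac{\tau_l^2\,(2C_\delta2^ld+x)}{\delta n}+2\delta2^{-l}+2\big(\|y\|_2-2^l/\delta\big)_+ .
\]
For $y=A_{>l}g$, the last term has mean at most $8\delta2^{-l}$, because $\E\|y\|_2^2\le4$. By \eqref{scales}, the right side of \eqref{tele} is at most $C\delta+16(2C_\delta d+x)/(\delta n)$. Integrating over $x$ and taking $n/d$ large proves the lemma.
\end{proof}

\section{Identifiability without a Subspace Estimate}\label{ident}
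Theorem \ref{thm1} uses a subspace estimate, random subspaces, and a pattern that is independent of them. If running time is ignored, none of these is needed. In this section $N=0$ and all oblivious entries are missing.

\begin{theorem}\label{thm2}
Let $\eps\in(0,1]$ and $\min(n,\alpha)\ge C_\eps(r+\log(n\alpha))$. For Lebesgue-almost every $(U,V)\in\R^{n\times r}\times\R^{\alpha\times r}$, the matrix $L=UV'$ has the following property. For every pattern with margin $\eps$ and every consistent $S$, $L$ is the unique matrix of rank at most $r$ that minimizes the number of disagreements with the observed entries of $L+S$.
\end{theorem}

By Lemma \ref{examples}, a generic matrix of rank proportional to its dimension survives an adversary who sees it and then corrupts any fraction $\rho<1/4$ of each row and column. The constant of proportionality depends on $\rho$. By Proposition \ref{converse}, this fails at $\rho=1/4$ for every rank.

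\section{Proof of Theorem \ref{thm2}}\label{pf2}
Let $\delta=\eps/4$ and $n_0=C_\delta(r+\log(n\alpha))$, with $C_\delta$ large. We may assume $\min(n,\alpha)\ge2n_0/\delta$. Call $\mathcal Z\subseteq\cI\times\cJ$ \emph{well connected} if it contains at least a fraction $\delta$ of every cut of $\cI\times\cJ$.

\subsection{Main Lemma and Proof of Theorem \ref{thm2}}
\begin{lem}\label{rigid}
For almost every $(U,V)$ the following holds. If $|\cI|,|\cJ|\ge n_0$ and a matrix $\tilde L$ of rank at most $r$ agrees with $L$ on a well connected subset of $\cI\times\cJ$, then it agrees with $L$ on all of $\cI\times\cJ$.
\end{lem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $\tilde L\ne L$ have rank at most $r$, and let $\mathcal Z$ be the set of entries where $\tilde L=L$. The number of disagreements of $\tilde L$ with the data exceeds that of $L$ by at least $W(\mathcal Z^c)$. We show that this is positive.

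Start with one part consisting of all rows and columns. Whenever a part $(\cI,\cJ)$ has a nonempty cut in which $\mathcal Z$ has density below $\delta$, split the part along that cut. At the end, $\mathcal Z$ is well connected within every part $(\cI_k,\cJ_k)$. Let $\cC_*$ be the set of entries whose row and column lie in different parts. It is the disjoint union of the cuts used, so $|\mathcal Z\cap\cC_*|\le\delta|\cC_*|$. The cuts $\cC(\cI_k,\cJ_k)$ of $[n]\times[\alpha]$ cover each entry of $\cC_*$ exactly twice and cover nothing else, so $W(\cC_*)\ge\eps|\cC_*|$.

If $|\cI_k|,|\cJ_k|\ge n_0$, then $\cI_k\times\cJ_k\subseteq\mathcal Z$ by Lemma \ref{rigid}. If $|\cI_k|<n_0$, then $|\cI_k|\le\delta|\cI_k^c|$, and so $|\cI_k\times\cJ_k|\le\delta|\cC(\cI_k,\cJ_k)|$. The same bound holds if $|\cJ_k|<n_0$. These thin parts therefore contain at most $2\delta|\cC_*|$ entries in total. Thus $\mathcal Z^c$ differs from $\cC_*$ in at most $3\delta|\cC_*|$ entries, and
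\[
W(\mathcal Z^c)\ge(\eps-3\delta)|\cC_*| .
\]
If $\cC_*$ were empty, there would be a single part, and Lemma \ref{rigid} would give $\tilde L=L$. So the right side is positive.
\end{proof}

\subsection{Proof of Lemma \ref{rigid}}
\begin{proof}
There are finitely many choices of $\cI$, $\cJ$ and a well connected $\mathcal Z$, so fix one and restrict all matrices to $\cI\times\cJ$. A superset of a well connected set is well connected, so it is enough to treat matrices $\tilde L$ whose agreement set is exactly $\mathcal Z$. Let $\mathcal Z_t=\{i:(i,t)\in\mathcal Z\}$. Then $|\mathcal Z_t|\ge\delta|\cI|$. We may assume that any $r$ rows of $U$, and of $V$, are linearly independent.

\emph{Local rigidity with one column removed.} Delete a column $t$. Consider a cut of what remains, described so that its row set $\cI_0$ has $|\cI_0|\le|\cI|/2$. It has at least $|\cI_0|(|\cJ|-1)$ entries, and it extends to a cut of $\cI\times\cJ$ by adding $|\cI_0|$ entries. So the indicator of $\mathcal Z$ still has margin $\delta-1/(|\cJ|-1)\ge\delta/2$.

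Apply Corollary \ref{sharp} to this indicator, with $\xi=0$ and $\Phat=P$. With positive Gaussian probability, every $\Delta\in\cT(U,V)$ that vanishes on $\mathcal Z$ outside column $t$ vanishes everywhere outside column $t$. This says that the linear map from $(a,b)$ to these entries of $\mathcal Z$ has a kernel of the least possible dimension, $r^2$. Hence one of its minors of the corresponding order is a nonzero polynomial in $(U,V)$, and the property holds almost everywhere.

For such a $\Delta$, the rows of $(I-UU^\dagger)\Delta$ lie in $\Span(V)$ and have at most one nonzero entry. They are therefore zero, and $\Delta_t\in\Span(U)$.

\emph{From local to global.} Let $\pi(U,V)$ be the restriction of $UV'$ to $\mathcal Z$, and let $\mathcal Y$ be the Zariski closure of the image of $\pi$. By generic smoothness, for almost every $(U,V)$ the range of the differential of $\pi$ is the whole Zariski tangent space of $\mathcal Y$ at $\pi(U,V)$. Write $\tilde L=\tilde U\tilde V'$ with $r$ columns in each factor. Since $\pi(\tilde U,\tilde V)=\pi(U,V)$, the differential at $(\tilde U,\tilde V)$ maps into the same tangent space. In other words, every element of $\cT(\tilde U,\tilde V)$ agrees on $\mathcal Z$ with an element of $\cT(U,V)$.

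Apply this to the matrix whose column $t$ is $\tilde L_{t'}$ and whose other columns are zero. By the first step, $\tilde L_{t'}$ agrees on $\mathcal Z_t$ with a vector in $\Span(U)$. If $|\mathcal Z_t\cap\mathcal Z_{t'}|\ge r$, this vector agrees with $L_{t'}$ in $r$ places, so it equals $L_{t'}$. Then $\mathcal Z_t\subseteq\mathcal Z_{t'}$. By symmetry, any two of the sets $\mathcal Z_t$ are equal or share fewer than $r$ rows.

Fix $t$ and let $\cJ_0=\{t':\mathcal Z_{t'}=\mathcal Z_t\}$. The cut $\cC(\mathcal Z_t,\cJ_0)$ contains at most $r|\cJ\setminus\cJ_0|$ entries of $\mathcal Z$. Since $\mathcal Z$ is well connected,
\[
r\,|\cJ\setminus\cJ_0|\ \ge\ \delta^2|\cI|\,|\cJ\setminus\cJ_0|+\delta\,|\cI\setminus\mathcal Z_t|\,|\cJ_0| .
\]
As $\delta^2|\cI|>r$, this forces $\cJ_0=\cJ$ and $\mathcal Z_t=\cI$. Thus $\mathcal Z=\cI\times\cJ$.
\end{proof}

\section{Conclusions and Future Work}\label{conc}
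For generic subspaces, and up to a fixed margin, robust PCA of rank proportional to the dimension tolerates the same outlier patterns as robust PCA of rank one. These are the patterns in which the clean entries outnumber the outliers on every cut. For random subspaces, a recursive polynomial-time algorithm corrects all such patterns with a delay of $O(r+\log n)$ frames.

Three questions remain open. The first is whether the cut condition can be attained in polynomial time without an initial estimate when $r\ll\sqrt{n+\alpha}$. The second is whether Theorem \ref{thm1} has a polynomial-time analogue for supports that depend on $L$. The third is the correct dependence of $C_\eps$ on the margin. The constants obtained here are large, and no numerical study has been done.

\appendices
\section{Proofs of Preliminary Lemmas}
\begin{proof}[Proof of Lemma \ref{sample}]
Encode a cut by signs $y_i$ and $x_t$, so that its normalized weight is $\avg W_{it}(1-y_ix_t)/2$. Let $\cJ$ be the sampled columns and let $x$ be optimal for $\tilde W$. The optimal $y_i$ is the sign of $\sum_{t\in\cJ}W_{it}x_t$. Let $\cJ_0$ be a random subset of $\cJ$ of size $q=\lceil\sqrt m\rceil$. Using the sign of the sum over $\cJ_0$ instead raises the weight by at most $C/\sqrt q$ in expectation.

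Now condition on $\cJ_0$. The new vector $y$ belongs to a list of at most $2^q$ vectors determined by $\cJ_0$. For each $y$ in the list, the function $\phi_y(t)=\min_{x=\pm1}\avg_iW_{it}(1-y_ix)/2$ is bounded by $2$, and its average over all columns is at least $\mathrm{mc}(W)$. The set $\cJ\setminus\cJ_0$ is a uniform sample of the remaining columns. By Hoeffding's inequality for sampling without replacement and a union bound,
\[
\E\min_y\avg_{t\in\cJ}\phi_y(t)\ge\mathrm{mc}(W)-C\sqrt{q/m}.
\]
The two errors add up to at most $Cm^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{examples}]
For a cut $\cC=\cC(\cI,\cJ)$, put $a=|\cI|/n$, $b=|\cJ|/\alpha$ and $z=a+b$. Complementing both sets if necessary, assume $z\le1$. Then $|\cC|/(n\alpha)=z-2ab\in[z/2,z]$.

1) The cut is covered by the rows in $\cI$ and the columns in $\cJ$. So it suffices to show that $\rho_1a+\rho_2b\le h(z-2ab)$. By Cauchy--Schwarz and $z\le1$,
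\[
(h-\rho_1)a+(h-\rho_2)b\ge\big(\sqrt{h-\rho_1}+\sqrt{h-\rho_2}\big)^2ab\ge2hab .
\]

2) There are at most $(n+\alpha)^k$ cuts with $|\cI|+|\cJ|=k$, and each has at least $k\min(n,\alpha)/2$ entries. Apply Hoeffding's inequality and a union bound.

3) We compute on the circle. Discretization affects a fraction $o(1)$ of each row and column, so it changes $W(\cC)/(n\alpha)$ by $o(1)z$. Let $e$ be the measure of the outliers in $\cI\times\cJ$. In the adaptive case,
\[
W(\cC)/(n\alpha)=(1-2\rho)z-2ab+4e .
\]
Let $\rho<1-1/\sqrt2$. If $\min(a,b)<\rho/2$, the right side is at least $(1-3\rho)z$. Otherwise use the rearrangement inequality on the circle \cite{bt}: among pairs of sets of given measures, concentric arcs maximize the measure of the pairs of points within a given distance. Applied to $\cI$ and $\cJ^c$, it shows that $e$ is smallest for opposite arcs, where $4e=(\rho+z-1)_+^2$. The right side is then at least
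\[
\psi(z):=(1-2\rho)z-z^2/2+(\rho+z-1)_+^2 .
\]
The ratio $\psi(z)/z$ decreases on $(0,1-\rho]$, and $\psi'(z)=z-1\le0$ on $[1-\rho,1]$. Hence $\psi(z)\ge\psi(1)z$, where $\psi(1)=(1-\rho)^2-1/2>0$. For any $\rho$, opposite half circles give the value $\psi(1)$, which proves the converse.

In the oblivious case, divide the rows, and the columns, into a large fixed number of equal arcs. The pairs of arcs that are entirely clean form a connected bipartite graph. Join each row $i$ to each column $t$ along a shortest path in this graph, choosing the intermediate rows and columns uniformly within their arcs. Each clean entry is used $O_\rho(1)$ times in expectation. If $(i,t)\in\cC$, its path uses a clean entry of $\cC$. Hence $|\cC|\le C_\rho W(\cC)$.
\end{proof}

\section{Proof of Proposition \ref{converse}}
\begin{proof}
Let $\cC=\cC(\cI,\cJ)$ and $\zeta>0$. Obtain $\tilde L$ from $L$ by multiplying the rows in $\cI$ by $1+\zeta$ and dividing the columns in $\cJ$ by $1+\zeta$. It has rank $r$, and it differs from $L$ exactly on $\cC$. Let $M=\tilde L$ on the adaptive entries of $\cC$, and $M=L$ elsewhere. Then $M$ is a valid observation of $L$ under $W$, and also of $\tilde L$ under $\tilde W$. The matrix $L$ disagrees with $M$ on the adaptive entries of $\cC$, and $\tilde L$ disagrees with $M$ on its clean entries. This proves item 1.

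The column spaces of $L$ and $\tilde L$ are within $\zeta$ of each other. So for $\zeta\le\theta$, the input $(M,P)$ is valid in both cases. If an algorithm succeeds for $L$ under $W$, it must fail for $\tilde L$ under $\tilde W$. As $\zeta\to0$, the law of $\tilde L$ converges to that of $L$ in total variation. The two success probabilities therefore add up to at most one, which proves item 2.

For item 3, let $\cI$ and $\cJ$ be halves of the rows and columns. Place the adaptive entries in a checkerboard on each of the two blocks of $\cC$.
\end{proof}

\end{document}
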